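\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Qsf}{\mathsf{Q}}
\newcommand{\Rsf}{\mathsf{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}}
\newcommand{\atr}{\mathsf{ATR}}
\newcommand{\wkl}{\mathsf{WKL}}
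\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\dnc}{\mathsf{DNC}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\DOM}{\mathsf{DOM}}
\newcommand{\DIM}{\mathsf{DIM}}
\newcommand{\prune}{\mathsf{PRUNE}}
\newcommand{\rt}{\mathsf{RT}}

\begin{document}

\title{Weak K\"onig's lemma splits, and arithmetical comprehension does not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principle \emph{splits} if it is equivalent to the conjunction of two strictly weaker principles. We prove that weak K\"onig's lemma splits. Over $\rca$, it is equivalent to the conjunction of two $\Pi^1_2$ statements about narrow trees, neither of which implies even $\wwkl_0$, relative to any oracle. Weak weak K\"onig's lemma, cohesiveness and $\atr_0$ also have splittings which survive relativization.

In contrast, assuming analytic determinacy, arithmetical comprehension has no such splitting, and it is the strongest principle above $\dnc$ with this property. The principle $\dnc$ does not split either, by a new join theorem in the style of Posner and Robinson. For these two principles, the usual preservation properties are necessary as well as sufficient for a separation on a cone of $\omega$-models, and every implication needs only one application of its hypothesis. Both facts fail for weak K\"onig's lemma.
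\end{abstract}

\section{Introduction}

This article addresses two related questions in reverse mathematics. When a principle fails to imply one of the standard systems, must the usual preservation property be the reason? And can a standard system be written as the conjunction of two weaker principles? We show that arithmetical comprehension ($\aca$) and weak K\"onig's lemma ($\wkl$) give opposite answers to both.

We use the framework of Downey, Greenberg, Harrison-Trainor, Patey and Turetsky~\cite{DGHPT}, and refer to \cite{Sim,Hir,DH} for background. A \emph{problem} has a set of instances, each with a nonempty set of solutions. A Turing ideal is a \emph{model} of a problem if it contains a solution to each of the instances it contains. Throughout, \emph{problems are Borel}, meaning that the set of instances and the solution relation are Borel. Every true $\Pi^1_2$ sentence defines such a problem, with the same $\omega$-models. The \emph{conjunction} of countably many problems is their disjoint union.

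\begin{definition}
Let $\Wcal \subseteq 2^\omega$ be closed downward under Turing reducibility. A problem \emph{admits preservation of $\Wcal$ above $B$} if, whenever $B \leq_T Z \in \Wcal$, each $Z$-computable instance has a solution $Y$ with $Z \oplus Y \in \Wcal$. We drop ``above $B$'' when $B = \emptyset$.
\end{definition}

Adding solutions one at a time gives the standard separation lemma (see \cite[Lemma 1.3]{DGHPT}).

\begin{lemma}\label{lem:model}
If $B \in \Wcal$ and $\Psf$ admits preservation of $\Wcal$ above $B$, then $\Psf$ has a model $\Scal$ with $B \in \Scal \subseteq \Wcal$.
\end{lemma}

The paper \cite{DGHPT} compares the sufficient conditions for separation that arise from this lemma, and shows that several of them coincide. Our concern is whether they are necessary. The link with conjunctions is that two problems which preserve $\Wcal$ also preserve it jointly. So if some preservation property is necessary and sufficient for failing to imply $\Rsf$, then $\Rsf$ is not a conjunction of two weaker principles.

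\subsection{Splittings}

The best known splitting is that of Ramsey's theorem for pairs ($\rt^2_2$) into its stable and cohesive parts~\cite{CJS}. Natural examples are scarce in second-order arithmetic, though Sanders~\cite{San} found many in higher-order arithmetic. Artificial examples are easy to produce: $\aca$ is the conjunction of ``$\emptyset'$ exists'' and ``if $\emptyset'$ exists, then every set has a jump''. This example disappears upon relativization to $\emptyset'$, whereas the usual separations between natural principles hold relative to every oracle. We therefore work on a cone, as is customary in connection with Martin's conjecture. Cones of $\omega$-models also appear in work of Freund~\cite{Fre}.

\begin{definition}
A problem $\Psf$ \emph{implies $\Qsf$ on a cone} if there is a set $B$ such that every model of $\Psf$ containing $B$ is a model of $\Qsf$. A problem $\Rsf$ \emph{splits} if it is equivalent on a cone to a conjunction $\Psf \wedge \Qsf$, where neither $\Psf$ nor $\Qsf$ implies $\Rsf$ on any cone.
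\end{definition}

In this definition it is enough that $\Psf \wedge \Qsf$ \emph{imply} $\Rsf$ on a cone. Indeed, let $\Psf \vee \Rsf$ be the problem of solving one of two given instances, one of $\Psf$ and one of $\Rsf$. Its models are the models of $\Psf$ together with those of $\Rsf$, so we may replace $\Psf$ and $\Qsf$ by $\Psf \vee \Rsf$ and $\Qsf \vee \Rsf$.

Write $J^X(e) = \Phi^X_e(e)$. A function $f$ is \emph{$X$-DNC} if $f(e) \neq J^X(e)$ whenever the latter is defined, and $\dnc$ states that an $X$-DNC function exists for every $X$. A set is \emph{PA over $X$} if it computes a $\{0,1\}$-valued $X$-DNC function. A problem admits \emph{cone avoidance}, \emph{DNC avoidance} or \emph{PA avoidance} above $B$ if, for every $X$, it admits preservation above $B$ of the class of sets which do not compute $X$, compute no $X$-DNC function, or are not PA over $X$, respectively.

A \emph{$k$-trace} of a closed set $\Ccal \subseteq 2^\omega$ is a sequence $F_0, F_1, \dots$, where $F_n$ is a coded set of at most $k$ strings of length $n$ and $[F_n] \cap \Ccal \neq \emptyset$. A \emph{constant-bound trace} is a $k$-trace for some $k$. Avoidance of constant-bound traces for $n$ closed sets is preservation of the class of sets computing no such trace for any of $n$ given closed sets~\cite{Liu,DGHPT}.

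\subsection{Weak K\"onig's lemma}

All trees are subtrees of $2^{<\omega}$. A node of $T$ is \emph{extendible} if it has extensions in $T$ of all greater lengths, and $w_T(n)$ is the number of extendible nodes of length $n$. A \emph{modulus of perfection} for $T$ is a strictly increasing function $f$ such that each extendible node of length $f(n)$ has at least two extendible extensions of length $f(n+1)$. An infinite tree is \emph{diminutive} if none of its infinite subtrees has a modulus of perfection.

\begin{definition}
We consider the following two $\Pi^1_2$ statements.
\begin{itemize}[leftmargin=5em]
\item[$\DIM$:] Every infinite diminutive tree has a path.
\item[$\prune$:] For every infinite tree $T$ and every injection $g \colon \omega \to \omega$, there are an infinite subtree $S \subseteq T$ and a function $h$ such that $w_S(n) \leq h(g(n))$ for all $n$.
\end{itemize}
As a problem, $\DIM$ takes an infinite tree and asks for either a path, or an infinite subtree together with a modulus of perfection for it.
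\end{definition}

The first statement comes from Binns and Kjos-Hanssen~\cite{BKH}. We use the formulation of their Section~4, which takes subtrees into account. The second is a $\Pi^1_2$ strengthening of ``every infinite tree has an infinite diminutive subtree''. The resulting splitting is easy to describe: first make the tree narrow, then find a path through the narrow tree.

\begin{theorem}\label{thm:wkl}\leavevmode
\begin{enumerate}[(a)]
\item $\rca \vdash \wkl \leftrightarrow (\prune \wedge \DIM)$.
\item $\prune$ admits avoidance of constant-bound traces for $\omega$ closed sets, and does not imply weak weak K\"onig's lemma ($\wwkl$) on any cone.
\item $\DIM$ admits DNC avoidance, and does not imply $\dnc$ on any cone.
\end{enumerate}
Consequently $\wkl$ splits, and so does every problem which lies between $\wwkl$ and $\wkl$ on a cone.
\end{theorem}

To our knowledge, no splitting of $\wkl$ or $\wwkl$ into $\Pi^1_2$ statements which survives relativization was known. That $\DIM$ does not imply $\dnc$ was claimed in~\cite{BKH}. The arXiv version of that paper records an error in the published proof, found by Bienvenu and Shafer, in the passage from relativized to unrelativized complexity. Part (c) supplies a proof.

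\subsection{Principles which do not split}

\begin{theorem}\label{thm:prime}
Assume analytic determinacy, and let $\Psf$ be a problem.
\begin{enumerate}[(a)]
\item Exactly one of the following holds. Either $\Psf$ admits cone avoidance above some set, or for every $Z$ in some cone, $\Psf$ has a $Z$-computable instance all of whose solutions $Y$ satisfy $Z' \leq_T Z \oplus Y$. The second case holds if and only if $\Psf$ implies $\aca$ on a cone.
\item The same is true with DNC avoidance, ``$Z \oplus Y$ computes a $Z$-DNC function'' and $\dnc$ in place of cone avoidance, $Z' \leq_T Z \oplus Y$ and $\aca$.
\item Neither $\aca$ nor $\dnc$ splits. In fact, if a countable conjunction implies one of them on a cone, then so does one of the conjuncts.
\end{enumerate}
\end{theorem}

Part (a) is a short consequence of the Posner--Robinson theorem and Martin's cone theorem. Part (b) needs the following join theorem, which is also what completes the proof of Theorem~\ref{thm:wkl}(c).

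\begin{theorem}\label{thm:join}
Suppose $Z$ computes no $X$-DNC function. Then there is $G \geq_T Z$ such that, for every $X$-DNC function $f$, the join $G \oplus f$ computes a $G$-DNC function.
\end{theorem}

The analogous statement for PA degrees is false (Corollary~\ref{cor:fail}). Finally, nothing stronger than $\aca$ can be unsplittable, so that Theorem~\ref{thm:prime} yields an order-theoretic description of $\aca$.

\begin{theorem}\label{thm:top}
If $\Rsf$ implies $\dnc$ on a cone and does not split, then $\aca$ implies $\Rsf$ on a cone. In particular, $\atr_0$ splits.
\end{theorem}

\subsection{Summary of the results}

Table~\ref{tab} collects our results, including those on the cohesiveness principle ($\coh$) and the domination principle ($\DOM$) from Section~\ref{sec:jump}. Of the five main systems, $\rca$ holds in every Turing ideal and $\Pi^1_1\text{-}\mathsf{CA}_0$ is not $\Pi^1_2$-axiomatizable. Among the other three, only $\aca_0$ does not split.

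\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\hline
Principle & Splits & Halves, or reason \\
\hline
$\atr_0$ & yes & $\aca$ and $\atr^{\lim}$ \\
$\aca_0$ & no & Posner--Robinson theorem \\
$\wkl_0$ & yes & $\prune$ and $\DIM$ \\
$\wwkl_0$ & yes & $\prune \vee \wwkl$ and $\DIM \vee \wwkl$ \\
$\dnc$ & no & Theorem~\ref{thm:join} \\
$\DOM$ & no & Posner--Robinson theorem and jump inversion \\
$\coh$ & yes & $\prune^\Delta$ and $\DIM^\Delta$ \\
\hline
\end{tabular}
\caption{Splittings on a cone. The negative entries assume analytic determinacy, and the positive ones do not.}
\label{tab}
\end{table}

\section{Join theorems and the necessity of avoidance}

In this section we prove Theorems~\ref{thm:prime} and~\ref{thm:join}. We first isolate the property of a principle which makes avoidance necessary, and then verify it for $\aca$ and $\dnc$.

\subsection{Local and global avoidance}

\begin{definition}
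A \emph{highness relation} is a Borel relation $\prec$ on $2^\omega$ such that $X \not\prec X$ for all $X$, every $X$ satisfies $X \prec Y$ for some $Y$, and $X_0 \leq_T X \prec Y \leq_T Y_0$ implies $X_0 \prec Y_0$. We write $\Rsf_\prec$ for the problem of finding, given $X$, some $Y$ with $X \prec Y$.
\end{definition}

Four examples are the relations saying that $Y$ computes $X'$, is PA over $X$, computes an $X$-Martin-L\"of random, or computes an $X$-DNC function. The associated problems have the same $\omega$-models as $\aca$, $\wkl$, $\wwkl$ and $\dnc$, respectively.

\begin{definition}
Let $\prec$ be a highness relation.
\begin{enumerate}[(a)]
\item $\Psf$ \emph{avoids $\prec$ above $B$} if it admits preservation of $\{Z : X \not\prec Z\}$ above $B$, for every $X$.
\item $\Psf$ \emph{avoids $\prec$ locally at $Z$} if each $Z$-computable instance has a solution $Y$ with $Z \not\prec Z \oplus Y$.
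\item $\prec$ has the \emph{join property} if, whenever $X \not\prec Z$, there is $G \geq_T Z$ such that $G \prec G \oplus Y$ for all $Y$ with $X \prec Y$.
\end{enumerate}
\end{definition}

Local avoidance cannot be iterated as it stands, because the base of the relation changes at each step. The join property removes this obstacle.

\begin{lemma}\label{lem:local}
If $\prec$ has the join property and $\Psf$ avoids $\prec$ locally at every $Z \geq_T B$, then $\Psf$ avoids $\prec$ above $B$.
\end{lemma}
\begin{proof}
Fix $Z \geq_T B$ with $X \not\prec Z$, and a $Z$-computable instance. Let $G \geq_T Z$ be given by the join property. The instance is $G$-computable, so it has a solution $Y$ with $G \not\prec G \oplus Y$. If $X \prec Z \oplus Y$, then $G \prec G \oplus Z \oplus Y \equiv_T G \oplus Y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sep}
If $\Psf$ avoids $\prec$ above some set $B$, then $\Psf$ does not imply $\Rsf_\prec$ on any cone.
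\end{lemma}
\begin{proof}
Given $X \geq_T B$, apply Lemma~\ref{lem:model} to $X$ and $\{Z : X \not\prec Z\}$. In the resulting model of $\Psf$, the instance $X$ of $\Rsf_\prec$ has no solution.
\end{proof}

\begin{theorem}\label{thm:general}
Assume analytic determinacy, and let $\prec$ have the join property. The following are equivalent for every problem $\Psf$.
\begin{enumerate}
\item $\Psf$ implies $\Rsf_\prec$ on a cone.
\item There is no set above which $\Psf$ avoids $\prec$.
\item For every $Z$ in some cone, $\Psf$ has a $Z$-computable instance all of whose solutions $Y$ satisfy $Z \prec Z \oplus Y$.
\end{enumerate}
Moreover, if a countable conjunction implies $\Rsf_\prec$ on a cone, then so does one of the conjuncts.
\end{theorem}
\begin{proof}
$(1) \Rightarrow (2)$ is Lemma~\ref{lem:sep}.

$(2) \Rightarrow (3)$: The class of sets at which $\Psf$ avoids $\prec$ locally is analytic and Turing invariant. By Lemma~\ref{lem:local}, it contains no cone. By Martin's cone theorem~\cite{Mar68}, its complement contains a cone.

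$(3) \Rightarrow (1)$: Let $B$ be the base of the cone, let $\Scal$ be a model of $\Psf$ containing $B$, and let $X \in \Scal$. Applying (3) to $Z = X \oplus B$ gives $Y \in \Scal$ with $X \leq_T Z \prec Z \oplus Y$.

Finally, suppose none of $\Psf_0, \Psf_1, \dots$ implies $\Rsf_\prec$ on a cone. Then each $\Psf_i$ avoids $\prec$ above some $B_i$. Their conjunction avoids $\prec$ above $\bigoplus_i B_i$, and Lemma~\ref{lem:sep} applies.
\end{proof}

Determinacy is only used to pass from cofinally many degrees to a cone. Without it, Lemmas~\ref{lem:local} and~\ref{lem:sep} still show that if a countable conjunction implies $\Rsf_\prec$ on a cone, then one of the conjuncts has instances as in (3) for cofinally many $Z$.

\subsection{Avoiding cones}

The Posner--Robinson theorem~\cite{PR}, in relativized form, states that if $C \not\leq_T Z$, then there is $G \geq_T Z$ with $C \oplus G \equiv_T G'$.

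\begin{proof}[Proof of Theorem~\ref{thm:prime} for $\aca$]
Let $X \prec Y$ mean $X' \leq_T Y$. Taking $C = X'$ in the Posner--Robinson theorem shows that $\prec$ has the join property. By Theorem~\ref{thm:general}, it remains to see that avoiding $\prec$ above $B$ is the same as cone avoidance above $B$. The latter clearly implies the former.

Conversely, fix $Z \geq_T B$, a set $C \not\leq_T Z$ and a $Z$-computable instance. Choose $G \geq_T Z$ with $C \oplus G \equiv_T G'$, and then a solution $Y$ with $G' \not\leq_T G \oplus Y$. It follows that $C \not\leq_T Z \oplus Y$.
\end{proof}

By \cite[Theorem 2.1]{DGHPT}, cone avoidance is equivalent to avoidance of $\omega$ cones, to preservation of one hyperimmunity, and to preservation of one non-$\Sigma^0_1$ definition. This remains true above $B$, as one sees by joining $B$ to every instance. So each of these properties is also necessary, above some set, for a separation from $\aca$ on every cone.

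\subsection{Avoiding DNC functions}

The construction below forces the jump, as in the Posner--Robinson theorem, and the outcome of each step has to be recoverable from an arbitrary DNC function. The decoding adapts an argument which shows that a DNC function joined with a c.e.\ set $C$ either computes $\emptyset'$ or computes a $C$-DNC function~\cite[Theorem 4.1]{LB}. That result is in turn a variant of a theorem of Day and Reimann~\cite{DR}.

\begin{proof}[Proof of Theorem~\ref{thm:join}]
We build strings $\sigma_0 \subset \sigma_1 \subset \cdots$ in $\omega^{<\omega}$, with $\sigma_0$ empty and with union $H$, and we set $G = Z \oplus H$. For $\zeta \in 2^{<\omega}$ and $\tau \in \omega^{<\omega}$ of the same length $\ell$, we write $J^{\zeta \oplus \tau}(i){\downarrow}$ if the computation halts within $\ell$ steps and stays within the two strings. We abbreviate $(Z \uh \ell) \oplus (H \uh \ell)$ to $G \uh \ell$.

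\smallskip
\emph{Construction.} Suppose $\sigma_e$ is defined. Given $n$, search for a string $\tau \supseteq \sigma_e \cat n$ such that $J^{(Z \uh |\tau|) \oplus \tau}(e){\downarrow}$, and such that no proper initial segment of $\tau$ extending $\sigma_e \cat n$ has this property. Let $v(n)$ be the code of the pair $(Z \uh |\tau|, \tau)$ for the first $\tau$ found. The function $v$ is partial $Z$-computable. There are two cases.

Case 1: $v(n)$ is undefined for some $n$. Let $\sigma_{e+1} = \sigma_e \cat n$. This ensures that $e \notin G'$.

Case 2: $v$ is total. As $v$ is not $X$-DNC, there is $n$ with $J^X(n){\downarrow} = v(n)$. Let $\sigma_{e+1}$ be the corresponding string $\tau$. Then $e \in G'$, and $J^X(n)$ codes $G \uh |\sigma_{e+1}|$.

\smallskip
\emph{Verification.} Fix an $X$-DNC function $f$. There is a computable function $p$ such that
\[
J^X(p(n,i)) = J^{\zeta \oplus \tau}(i)
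\]
whenever $J^X(n)$ converges to the code of a pair $(\zeta, \tau)$ with $J^{\zeta \oplus \tau}(i){\downarrow}$. If $i \mapsto f(p(n,i))$ is $G$-DNC for some $n$, we are done. So suppose not. Then $G \oplus f$ can find, for each $n$, numbers $i_n$ and $\ell_n$ with
\[
J^{G \uh \ell_n}(i_n){\downarrow} = f(p(n,i_n)).
\]

Consider step $e$, and let $n = H(|\sigma_e|)$. We claim that if Case 2 applies, then $|\sigma_{e+1}| < \ell_n$. Otherwise $J^X(n)$ codes an extension of $G \uh \ell_n$. Then $J^X(p(n,i_n)) = f(p(n,i_n))$, which is impossible since $f$ is $X$-DNC.

It follows that Case 2 applies if and only if $J^{G \uh \ell_n}(e){\downarrow}$. Given $\sigma_e$, the oracle $G \oplus f$ can therefore decide which case applies, and it can then recover $\sigma_{e+1}$. In Case 1 this string is $\sigma_e \cat n$. In Case 2 it is $H \uh \ell$ for the least $\ell > |\sigma_e|$ with $J^{G \uh \ell}(e){\downarrow}$. By recursion on $e$, we get $G' \leq_T G \oplus f$, and $G'$ computes a $G$-DNC function.
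\end{proof}

Theorem~\ref{thm:join} says that the relation ``$Y$ computes an $X$-DNC function'' has the join property. Together with Theorem~\ref{thm:general}, this completes the proof of Theorem~\ref{thm:prime}.

\section{Splitting weak K\"onig's lemma}

We now turn to Theorem~\ref{thm:wkl}. Its three parts are proved in three subsections, and a fourth draws the consequences for preservation properties.

\subsection{The equivalence}

In $\rca$, the set of extendible nodes of a given length exists by bounded $\Sigma^0_1$ comprehension, and every extendible node has an extendible child. So $w_T(n)$ is well defined and nondecreasing in $n$. The statement $w_T(n) > k$ is $\Pi^0_1$: it says that for each $m \geq n$, more than $k$ nodes of length $n$ have an extension of length $m$ in $T$.

\begin{lemma}[$\rca$]\label{lem:range}
Suppose $w_S(n) \leq h(g(n))$ for all $n$, and $f$ is a modulus of perfection for an infinite subtree $U \subseteq S$. Then the range of $g$ exists, and is computable from $f \oplus g \oplus h$.
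\end{lemma}
\begin{proof}
By $\Pi^0_1$ induction, $w_U(f(k)) > k$ for all $k$. If $n \geq f(h(j))$, then
\[
h(g(n)) \geq w_S(n) \geq w_U(n) \geq w_U(f(h(j))) > h(j),
\]
so $g(n) \neq j$. Hence $j$ is in the range of $g$ if and only if $g(n) = j$ for some $n < f(h(j))$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following are equivalent over $\rca$.
\begin{enumerate}
\item $\wkl$.
\item $\prune \wedge \DIM$.
\item Every infinite tree has an infinite diminutive subtree, and every infinite diminutive tree has a path.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1) \Rightarrow (2)$: $\DIM$ is a special case of $\wkl$. For $\prune$, let $S$ consist of the initial segments of a path through $T$, and let $h$ be constantly $1$.

$(2) \Rightarrow (3)$: Let $T$ be an infinite tree. If every injection has a range, then $\aca_0$ holds~\cite[Lemma III.1.3]{Sim}. So $T$ has a path, whose initial segments form a diminutive subtree. Otherwise, apply $\prune$ to $T$ and an injection whose range does not exist. The resulting subtree is diminutive by Lemma~\ref{lem:range}.

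$(3) \Rightarrow (1)$ is immediate.
\end{proof}

\subsection{Paths through diminutive trees}

The next lemma is the local form of DNC avoidance. Its argument is essentially that of Binns~\cite{Bin} and Binns and Kjos-Hanssen~\cite[Section 4]{BKH}, who phrase it in terms of Kolmogorov complexity.

\begin{lemma}\label{lem:dim}
Let $T$ be an infinite $Z$-computable tree, and suppose that no infinite $Z$-computable subtree of $T$ has a $Z$-computable modulus of perfection. Then $T$ has a path $Y$ such that $Z \oplus Y$ computes no $Z$-DNC function.
\end{lemma}
\begin{proof}
By the hyperimmune-free basis theorem~\cite{JS}, there is $Y \in [T]$ such that each $Z \oplus Y$-computable function is bounded by a $Z$-computable one. Let $d = \Phi^{Z \oplus Y}$ be total. Fix $u \leq_T Z$ such that the computation of $d(x)$ uses only $Y \uh u(x)$. We show that $d$ is not $Z$-DNC.

By the recursion theorem, we may use a computable family of indices $(e_\sigma : \sigma \in 2^{<\omega})$ such that the value $J^Z(e_\sigma)$ is determined by the construction below. Define $f \leq_T Z$ by
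\[
f(0) = 0, \qquad f(n+1) = 1 + \max\big(\{f(n)\} \cup \{u(e_\sigma) : |\sigma| = f(n)\}\big).
\]
We build a $Z$-computable sequence of clopen sets $2^\omega = C_0 \supseteq C_1 \supseteq \cdots$. Say that $\sigma$ is \emph{thin at stage $s$} if $|\sigma| = f(n)$ for some $n \leq s$, and exactly one $\tau \supseteq \sigma$ of length $f(n+1)$ satisfies $[\tau] \cap C_s \neq \emptyset$. In that case we set $J^Z(e_\sigma) = \Phi^{Z \oplus \tau}(e_\sigma)$, provided the latter converges. We obtain $C_{s+1}$ from $C_s$ by removing $[\sigma]$ for each $\sigma$ which is thin at stage $s$, and for each $\sigma \notin T$ of length $s$. In particular, no string is thin at two different stages.

Let $C = \bigcap_s C_s$ and $U = \{\rho \in T : [\rho] \cap C_{|\rho|} \neq \emptyset\}$. Then $U$ is a $Z$-computable subtree of $T$, and $[U] = C$. Suppose an extendible node $\sigma \in U$ of length $f(n)$ had only one extendible extension of length $f(n+1)$. By compactness, $\sigma$ would be thin at some stage, and $[\sigma]$ would be removed. This cannot happen, so $f$ is a modulus of perfection for $U$. By hypothesis $U$ is finite, that is, $C = \emptyset$.

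Let $s$ be such that $Y \in C_s \setminus C_{s+1}$. Since $Y \in [T]$, some $\sigma = Y \uh f(n)$ is thin at stage $s$. Since $Y \in C_s$, the associated string $\tau$ is $Y \uh f(n+1)$, which is longer than $u(e_\sigma)$. Hence $J^Z(e_\sigma) = d(e_\sigma)$.
\end{proof}

\begin{corollary}\label{cor:dim}
$\DIM$ admits DNC avoidance, and does not imply $\dnc$ on any cone.
\end{corollary}
\begin{proof}
A $Z$-computable instance of $\DIM$ either has a $Z$-computable solution or satisfies the hypothesis of Lemma~\ref{lem:dim}. So $\DIM$ avoids the DNC relation locally at every $Z$. Now apply Theorem~\ref{thm:join} and Lemmas~\ref{lem:local} and~\ref{lem:sep}.
\end{proof}

\subsection{Pruning a tree}

We shall describe the subtree generically from the outside, while protecting finitely many paths of the given tree. The protected paths are never fixed, since they may be of PA degree. Instead, as in Liu's work~\cite{Liu}, a condition carries a $\Pi^0_1$ class of candidates, and we combine such classes by taking products. The freedom to choose $h$ is what allows products with arbitrarily many factors.

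\begin{theorem}\label{thm:prune}
Fix a set $Z$, closed sets $\Ccal_0, \Ccal_1, \ldots \subseteq 2^\omega$ and numbers $k_0, k_1, \dots$ such that no $\Ccal_s$ has a $Z$-computable $k_s$-trace. Then every $Z$-computable instance $(T,g)$ of $\prune$ has a solution $(S,h)$ such that no $\Ccal_s$ has a $Z \oplus S \oplus h$-computable $k_s$-trace.
\end{theorem}
\begin{proof}
A \emph{stem} is a finite sequence $\alpha = ((V_0,h_0), \dots, (V_{l-1},h_{l-1}))$, where $V_0 \supseteq \dots \supseteq V_{l-1}$ are coded clopen subsets of $2^\omega$ and the $h_j$ are numbers, called \emph{bounds}. Let $V_\alpha = V_{l-1}$, with $V_\alpha = 2^\omega$ if $\alpha$ is empty. An infinite sequence $G$ of the same form determines
\[
h(j) = h_j \qquad\text{and}\qquad S = \{\sigma \in T : [\sigma] \cap V_{|\sigma|} \neq \emptyset\}.
\]
Both are computable from $Z \oplus G$, and $S$ is a subtree of $T$ with $[S] = [T] \cap \bigcap_j V_j$.

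A \emph{condition} is a triple $(\alpha, m, \Pcal)$, where $\alpha$ is a stem, $m \geq 1$, and $\Pcal$ is a nonempty $\Pi^0_1(Z)$ class of $m$-tuples of elements of $[T] \cap V_\alpha$, subject to the following.
\begin{itemize}
\item[$(*)$] If $p \in \Pcal$ and $g(n) < |\alpha|$, then the entries of $p$ have at most $h_{g(n)}$ distinct initial segments of length $n$.
\end{itemize}
For example, the empty stem with $m = 1$ and $\Pcal = [T]$ is a condition. A condition $(\beta, m', \Qcal)$ \emph{extends} $(\alpha, m, \Pcal)$ if
\begin{itemize}
\item $\beta \supseteq \alpha$, all the new bounds of $\beta$ are at least $m$, and $m' \geq m$; and
\item for each $q \in \Qcal$ there is $p \in \Pcal$ all of whose entries occur in $q$.
\end{itemize}
This relation is transitive.

Given a condition $(\alpha, m, \Pcal)$, say that a stem $\beta \supseteq \alpha$ \emph{accommodates} $p \in \Pcal$ if all its new bounds are at least $m$ and all the entries of $p$ lie in $V_\beta$. In that case $(\beta, m, \Pcal \cap V_\beta^m)$ is a condition extending $(\alpha, m, \Pcal)$. Indeed, $(*)$ is automatic for bounds which are at least $m$.

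Let $G$ be the union of the stems of a sufficiently generic descending sequence of conditions.

\smallskip
\emph{The pair $(S,h)$ is a solution.} Fix $n$ and a condition $(\alpha, m, \Pcal)$, and choose $p = (p_0, \dots, p_{m-1}) \in \Pcal$. Append copies of $(V_\alpha, m)$ to $\alpha$ until its length exceeds $g(n)$. Then append $(V, m)$, where
\[
V = V_\alpha \cap \bigcup_{i<m} [p_i \uh n].
\]
The resulting stem accommodates $p$. By $(*)$, the corresponding extension forces $w_S(n) \leq h(g(n))$. These dense sets also make $G$ infinite, since $g$ is unbounded. Each $V_j$ meets $[T]$, so $S$ is infinite by compactness.

\smallskip
\emph{No trace is added.} Fix a functional $\Phi$, an index $s$ and a condition $(\alpha, m, \Pcal)$, and write $\Ccal = \Ccal_s$ and $k = k_s$. We find an extension forcing that $\Phi^{Z \oplus G}$ is not a $k$-trace of $\Ccal$.

As $g$ is injective, some $N$ bounds all the $n$ with $g(n) < |\alpha|$. Intersecting $\Pcal$ with a clopen set, we may assume that $(p_0 \uh N, \dots, p_{m-1} \uh N)$ is the same for all $p \in \Pcal$. For each $n$ and each set $F$ of at most $k$ strings of length $n$, let
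\[
\Pcal_{n,F} = \{p \in \Pcal : \text{no stem $\beta$ accommodating $p$ satisfies } \Phi^{Z \oplus \beta}(n){\downarrow} = F\}.
\]
These classes are uniformly $\Pi^0_1(Z)$, so the set $W = \{(n,F) : \Pcal_{n,F} = \emptyset\}$ is $Z$-c.e. One of the following two cases must occur, as otherwise searching through $W$ would give a $Z$-computable $k$-trace of $\Ccal$.

Case 1: there is $(n,F) \in W$ with $[F] \cap \Ccal = \emptyset$. Take any $p \in \Pcal$. Some $\beta$ accommodating $p$ satisfies $\Phi^{Z \oplus \beta}(n){\downarrow} = F$, and $(\beta, m, \Pcal \cap V_\beta^m)$ is the required extension.

Case 2: there is $n$ such that $(n,F) \notin W$ for all $F$. Let $F_1, \dots, F_r$ list the sets of at most $k$ strings of length $n$, and let
\[
\Qcal = \Pcal_{n,F_1} \times \dots \times \Pcal_{n,F_r}.
\]
This is a nonempty $\Pi^0_1(Z)$ class of $rm$-tuples. The entries of any member of $\Qcal$ have the same set of initial segments of length $N$ as the entries of any member of $\Pcal$. Hence $(*)$ holds, and $(\alpha, rm, \Qcal)$ is a condition extending $(\alpha, m, \Pcal)$.

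Let $\beta$ be the stem of any further extension. Its new bounds are at least $rm \geq m$, and $V_\beta$ contains all the entries of some member of $\Qcal$. So for each $j$, the stem $\beta$ accommodates a member of $\Pcal_{n,F_j}$, and therefore $\Phi^{Z \oplus \beta}(n)$ does not converge to $F_j$. Thus $(\alpha, rm, \Qcal)$ forces that $\Phi^{Z \oplus G}(n)$ is not a set of at most $k$ strings of length $n$.
\end{proof}

\begin{corollary}\label{cor:prune}
$\prune$ admits avoidance of constant-bound traces for $\omega$ closed sets, and PA avoidance. It does not imply $\wwkl$ on any cone.
\end{corollary}
\begin{proof}
For the first statement, list each closed set together with each $k$. For the second, let $\Ccal$ be the class of $\{0,1\}$-valued $X$-DNC functions. From a $1$-trace $(\{\sigma_n\})_{n \in \omega}$ of $\Ccal$ we compute the member $x \mapsto \sigma_{x+1}(x)$. So a set computes a $1$-trace of $\Ccal$ if and only if it is PA over $X$.

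For the last statement, fix $B$ and let
\[
\Ccal_c = \{Y : \forall n\ K^B(Y \uh n) \geq n - c\},
\]
where $K^B$ is prefix-free complexity relative to $B$. The strings of length $n$ in a $B$-computable constant-bound trace have complexity $O(\log n)$, so no $\Ccal_c$ has such a trace. By Lemma~\ref{lem:model}, $\prune$ has a model containing $B$ in which no $\Ccal_c$ has a constant-bound trace. Every $B$-random lies in some $\Ccal_c$, and so computes a $1$-trace of it. Hence the model contains no $B$-random, and $\wwkl$ fails in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wkl}]
Parts (a), (b) and (c) are Theorem~\ref{thm:equiv}, Corollary~\ref{cor:prune} and Corollary~\ref{cor:dim}. Let $\Rsf$ lie between $\wwkl$ and $\wkl$ on a cone. Then $\prune \wedge \DIM$ implies $\Rsf$ on a cone. Since $\wwkl$ implies $\dnc$, neither conjunct implies $\wwkl$ on any cone, and so neither implies $\Rsf$.
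\end{proof}

\subsection{Consequences for preservation properties}

The splitting shows that each part of the analysis of $\aca$ and $\dnc$ breaks down for $\wkl$.

\begin{corollary}\label{cor:fail}\leavevmode
\begin{enumerate}[(a)]
\item $\DIM$ does not admit PA avoidance above any set. So PA avoidance is not necessary for a separation from $\wkl$, and it does not follow from DNC avoidance.
\item For every $B$ there is $Z \geq_T B$, not PA over $B$, such that for each $G \geq_T Z$ there is $Y$, PA over $B$, for which $G \oplus Y$ computes no $G$-DNC function. In particular, the PA relation does not have the join property.
\item The problem $\prune \wedge \DIM$ implies $\wkl$. Yet for every $Z$, each of its $Z$-computable instances has a solution $Y$ such that $Z \oplus Y$ computes no $Z$-random. So one application does not suffice to obtain $\wkl$, or even $\wwkl$.
\end{enumerate}
\end{corollary}
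\begin{proof}
Fix $B$. Let $T \leq_T B$ be a tree whose paths are the $\{0,1\}$-valued $B$-DNC functions, and let $g \leq_T B$ be an injection with range $B'$. By Corollary~\ref{cor:prune}, the instance $(T,g)$ has a solution $(S,h)$ such that $Z = B \oplus S \oplus h$ is not PA over $B$.

(a) Consider $S$ as an instance of $\DIM$. By Lemma~\ref{lem:range}, any solution either is a path through $T$, or computes $B'$ together with $Z$. In both cases its join with $Z$ is PA over $B$.

(b) If $B' \leq_T G$, take $Y = B'$. Otherwise, by Lemma~\ref{lem:range}, no infinite subtree of $S$ has a $G$-computable modulus of perfection. Lemma~\ref{lem:dim}, relative to $G$, then gives a suitable $Y \in [S]$.

(c) For instances of $\prune$, apply Theorem~\ref{thm:prune} to the classes $\Ccal_c$ defined above, with $B = Z$. For instances of $\DIM$, use Corollary~\ref{cor:dim} and the fact that every $Z$-random computes a $Z$-DNC function.
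\end{proof}

\begin{corollary}
$\rt^2_2$ does not imply $\DIM$ on any cone.
\end{corollary}
\begin{proof}
Liu~\cite{Liu} proved that $\rt^2_2$ admits avoidance of constant-bound traces for one closed set. Given $B$, apply this and Corollary~\ref{cor:prune} to a nonempty class $\Ccal_c$ as above. We obtain a model of $\rt^2_2 \wedge \prune$ which contains $B$ and no member of the $\Pi^0_1(B)$ class $\Ccal_c$. In it $\wkl$ fails, and hence so does $\DIM$.
\end{proof}

\section{Splittings and the jump}\label{sec:jump}

In this final section, jump inversion is used twice: to split the principles which go beyond $\aca$, and to transfer the preceding results to $\coh$ and $\DOM$.

\subsection{Beyond arithmetical comprehension}

We need a lemma of Patey, proved in \cite[Section 2.2]{DGHPT}. It states that if a closed set $\Ccal \subseteq \omega^\omega$ has no $Z$-computable member and $A$ is any set, then there is $G$ such that $A \leq_T G'$ and $\Ccal$ has no $Z \oplus G$-computable member.

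\begin{proof}[Proof of Theorem~\ref{thm:top}]
Suppose $\Rsf$ implies $\dnc$ on a cone. Let $\Rsf^{\lim}$ have the same instances as $\Rsf$, a solution being any $G$ such that $G'$ computes an $\Rsf$-solution. Every model of $\aca \wedge \Rsf^{\lim}$ is a model of $\Rsf$.

The $X$-DNC functions form a closed subset of $\omega^\omega$. Applying Patey's lemma to this set, with $A$ an $\Rsf$-solution, shows that $\Rsf^{\lim}$ admits DNC avoidance. By Lemma~\ref{lem:sep}, it does not imply $\dnc$ on any cone, and therefore it does not imply $\Rsf$ on any cone. So if $\Rsf$ does not split, then $\aca$ implies $\Rsf$ on a cone.

Finally, $\atr_0$ is axiomatized over $\rca$ by a true $\Pi^1_2$ sentence, and it implies $\dnc$. For every $B$, the sets arithmetical in $B$ form a model of $\aca$ in which $\atr_0$ fails. Hence $\atr_0$ splits.
\end{proof}

\subsection{Cohesiveness and domination}

For a Turing ideal $\Scal$, let $\Scal^\Delta$ be the ideal of sets computable from the jump of some member of $\Scal$. For a problem $\Psf$, let $\Psf^\Delta$ be the following problem. Its instances are the pairs $(X,e)$ such that $\Phi_e^{X'}$ is an instance of $\Psf$, and a solution is a set whose jump computes a solution to $\Phi_e^{X'}$. Thus $\Scal$ is a model of $\Psf^\Delta$ if and only if $\Scal^\Delta$ is a model of $\Psf$.

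We use Friedberg's jump inversion theorem in the following form: if $Z' \leq_T H$, then there is $G \geq_T Z$ with $G' \equiv_T H$.

\begin{lemma}\label{lem:transfer}
$\Psf$ implies $\Qsf$ on a cone if and only if $\Psf^\Delta$ implies $\Qsf^\Delta$ on a cone.
\end{lemma}
\begin{proof}
The forward direction holds because $\Scal \subseteq \Scal^\Delta$. For the converse, suppose $\Psf$ does not imply $\Qsf$ on any cone, and fix $B$. There is a model $\Tcal$ of $\Psf$ which contains $B'$ and an instance of $\Qsf$ with no solution in $\Tcal$. Closing off under solutions to $\Psf$ inside $\Tcal$, we may take $\Tcal$ to be countable.

Let $B' = H_0 \leq_T H_1 \leq_T \cdots$ be cofinal in $\Tcal$. By jump inversion, there are sets $B = X_0 \leq_T X_1 \leq_T \cdots$ with $X_n' \equiv_T H_n$. The ideal $\Scal$ they generate satisfies $\Scal^\Delta = \Tcal$. So it contains $B$ and is a model of $\Psf^\Delta$, but not of $\Qsf^\Delta$.
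\end{proof}

\begin{corollary}
$\coh$ splits into $\prune^\Delta$ and $\DIM^\Delta$.
\end{corollary}
\begin{proof}
By a theorem of Jockusch and Stephan~\cite{JSt}, an ideal $\Scal$ is a model of $\coh$ if and only if for each $X \in \Scal$ there is $Y \in \Scal$ with $Y'$ PA over $X'$. In other words, $\coh$ and $\wkl^\Delta$ have the same $\omega$-models. Apply Theorem~\ref{thm:wkl} and Lemma~\ref{lem:transfer}.
\end{proof}

The principle $\DOM$ states that for every $X$, some function dominates all the $X$-computable functions.

\begin{corollary}
Assuming analytic determinacy, $\DOM$ does not split.
\end{corollary}
\begin{proof}
Let $X \prec Y$ mean $X'' \leq_T Y'$. By Martin's characterization of highness~\cite{Mar66}, $\DOM$ has the same $\omega$-models as $\Rsf_\prec$. By Theorem~\ref{thm:general}, it suffices to verify the join property.

Suppose $X'' \not\leq_T Z'$. The Posner--Robinson theorem gives $H \geq_T Z'$ with $X'' \oplus H \equiv_T H'$, and jump inversion gives $G \geq_T Z$ with $G' \equiv_T H$. If $X'' \leq_T Y'$, then $G'' \equiv_T X'' \oplus G' \leq_T (G \oplus Y)'$, as required.
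\end{proof}

Theorems~\ref{thm:wkl}, \ref{thm:prime} and~\ref{thm:top} do not cover the problems lying strictly between $\wkl$ and $\aca$, and we have not examined whether the two halves of $\wkl$ split further.

\begin{question}
Is $\aca$, up to equivalence on a cone, the only problem above $\wwkl$ which does not split?
\end{question}

\begin{question}
Is $\wkl$ equivalent on a cone to a finite conjunction of problems which do not split?
\end{question}

\begin{thebibliography}{DGH$^+$22}

\bibitem[Bin08]{Bin} S.~Binns. $\Pi^0_1$ classes with complex elements. \emph{J. Symbolic Logic} 73, 2008.

\bibitem[BKH09]{BKH} S.~Binns and B.~Kjos-Hanssen. Finding paths through narrow and wide trees. \emph{J. Symbolic Logic} 74, 2009. Annotated version: arXiv:1408.2857.

\bibitem[CJS01]{CJS} P.~Cholak, C.~Jockusch and T.~Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic} 66, 2001.

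\bibitem[DR14]{DR} A.~Day and J.~Reimann. Independence, relative randomness, and PA degrees. \emph{Notre Dame J. Formal Logic} 55, 2014.

\bibitem[DGH$^+$22]{DGHPT} R.~Downey, N.~Greenberg, M.~Harrison-Trainor, L.~Patey and D.~Turetsky. Relationships between computability-theoretic properties of problems. \emph{J. Symbolic Logic} 87, 2022. Numbering as in arXiv:1903.04273.

\bibitem[DH10]{DH} R.~Downey and D.~Hirschfeldt. \emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem[Fre24]{Fre} A.~Freund. Dilators and the reverse mathematics zoo. arXiv:2404.06872, 2024.

\bibitem[Hir15]{Hir} D.~Hirschfeldt. \emph{Slicing the Truth}. World Scientific, 2015.

\bibitem[JS72]{JS} C.~Jockusch and R.~Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.} 173, 1972.

\bibitem[JS93]{JSt} C.~Jockusch and F.~Stephan. A cohesive set which is not high. \emph{Math. Logic Quart.} 39, 1993.

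\bibitem[Liu15]{Liu} L.~Liu. Cone avoiding closed sets. \emph{Trans. Amer. Math. Soc.} 367, 2015.

\bibitem[Mar66]{Mar66} D.~A.~Martin. Classes of recursively enumerable sets and degrees of unsolvability. \emph{Z. Math. Logik Grundlagen Math.} 12, 1966.

\bibitem[Mar68]{Mar68} D.~A.~Martin. The axiom of determinateness and reduction principles in the analytical hierarchy. \emph{Bull. Amer. Math. Soc.} 74, 1968.

\bibitem[Nie13]{LB} A.~Nies, editor. Logic Blog 2012. arXiv:1302.3686.

\bibitem[PR81]{PR} D.~Posner and R.~Robinson. Degrees joining to $\mathbf{0}'$. \emph{J. Symbolic Logic} 46, 1981.

\bibitem[San20]{San} S.~Sanders. Splittings and disjunctions in reverse mathematics. \emph{Notre Dame J. Formal Logic} 61, 2020.

\bibitem[Sim09]{Sim} S.~Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
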